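\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[MMP via fiber powers]{Minimal model program for generalized pairs and algebraically integrable foliations via fiber powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75}
\keywords{Generalized pairs, algebraically integrable foliations, fiber products}

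\begin{abstract}
We give a short proof of the two main theorems of Chen, Han, Liu and Xie: the cone, contraction and semi-ampleness theorems for arbitrary lc generalized pairs, and the minimal model program for $\Qq$-factorial F-dlt algebraically integrable foliations. Both are derived from one positivity statement, obtained by applying Kawamata's bound on the length of extremal rays to the fiber powers of a fibration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are complex and quasi-projective.

\subsection{Main theorems}
Chen, Han, Liu and Xie \cite{CHLX23} established the basic theorems of the minimal model program (MMP) in two settings at once. We deduce their two main theorems, with the same hypotheses, from the classical theory of pairs.

\medskip
\noindent\emph{Generalized pairs.}
A generalized pair (g-pair), in the sense of Birkar and Zhang \cite{BZ16}, is a pair together with a nef divisor on a birational model. For klt singularities the nef part can be moved into the boundary at the cost of a small ample divisor. For lc singularities this is impossible in general, which is the difficulty in the next theorem.

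\begin{alphthm}[{\cite[Theorem A]{CHLX23}}]\label{thm:A}
Let $(X,B,\Mm)/U$ be an lc g-pair.
\begin{enumerate}
\item (Theorem \ref{thm:cone}) $K_X+B+\Mm_X$ satisfies the cone and contraction theorems over $U$.
\item (Theorem \ref{thm:bpf}) For any ample$/U$ $\Rr$-divisor $A$, the divisor $K_X+B+\Mm_X+A$ is semi-ample$/U$ as soon as it is nef$/U$.
\end{enumerate}
\end{alphthm}

No rationality is assumed of $\Mm$. The NQC case, where $\Mm$ is a positive combination of nef Cartier divisors on some model, was settled earlier in \cite{HL21,Xie22,CLX23}.

\medskip
\noindent\emph{Algebraically integrable foliations.}
These are the foliations defined by the fibers of a rational map. The first cone theorem for them in all dimensions is due to Ambro, Cascini, Shokurov and Spicer \cite{ACSS21}.

\begin{alphthm}[{\cite[Theorem B]{CHLX23}}]\label{thm:B}
Consider a $\Qq$-factorial F-dlt foliated triple $(X,\Ff,B)/U$ with $\Ff$ algebraically integrable, and an ample$/U$ $\Rr$-divisor $A$.
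\begin{enumerate}
\item (Theorem \ref{thm:folmmp}) $K_\Ff+B$ satisfies the cone and contraction theorems over $U$, its flips exist, and its MMP$/U$ can be run.
\item (Theorem \ref{thm:folbpf}) $K_\Ff+B+A$ is semi-ample$/U$ as soon as it is nef$/U$.
\item (Theorem \ref{thm:folgmm}) When $B\geq A\geq0$, the triple admits a good minimal model or a Mori fiber space over $U$.
\end{enumerate}
\end{alphthm}

\subsection{Idea of the proofs}
Let $g\colon X\to Z$ be an equidimensional toroidal fibration, or the result of an MMP$/Z$ on one. Let
\[N=K_X+\Delta+\Mm_X-g^*(K_Z+\Sigma)\]
be its relative log canonical divisor. The key fact is that \emph{if $N$ is nef on the fibers of $g$, then $N$ is nef} (Theorem \ref{thm:pos}).

To see this, pass to the $s$-th fiber power $g_s\colon X_s\to Z$. There $\sum p_i^*N+g_s^*(K_Z+\Sigma)$ is the log canonical divisor of an lc g-pair, and it is nef on the fibers of $g_s$. So the fibers of any of its extremal contractions are finite over $Z$. By Kawamata's theorem its negative extremal rays have length at most $2\dim Z$, \emph{independently of $s$}. Restricting to the diagonal, we find that $sN$ plus a fixed divisor is nef for every $s$.

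It follows that the negative extremal rays of a foliation are vertical, and Theorem \ref{thm:B} reduces to the ordinary MMP. The same fact gives a canonical bundle formula for g-pairs. Two short arguments then complete Theorem \ref{thm:A}. An MMP moves a whole fiber into a given lc place, which shows how lc centers meet (Lemma \ref{lem:fiber}). A trace map then proves seminormality and vanishing together (Theorem \ref{thm:van}).

\medskip
\noindent\emph{Earlier proofs.}
In \cite{CHLX23} the key fact comes from a cone theorem for generalized foliated quadruples. That theorem is proved by induction on dimension, together with the existence of ACSS models, using bend and break and adjunction for foliations. Theorem \ref{thm:A} then requires BP stability, $\mathbb P^1$-links, and Koll\'ar's theory of stratifications. Hashizume \cite{Has26} recently observed that the canonical bundle formula also follows from Filipazzi's method \cite{Fil20}. That route starts from the canonical bundle formula for ordinary lc-trivial fibrations, and it replaces only this one step. We use none of these tools, and no variation of Hodge structure. Our main inputs are listed in Subsection \ref{sub:quoted}. We do not treat the other results of \cite{CHLX23}, such as the ACC theorems or the statements for non-lc singularities.

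\medskip
\noindent\emph{Sources of the ideas.}
The statement of Theorem \ref{thm:pos} is essentially in \cite{ACSS21,CHLX23}. So is the plan of reaching the canonical bundle formula through a toroidal model and an MMP. The fiber product trick is Viehweg's \cite{Vie83}. Patakfalvi \cite{Pat14} used it to prove nefness of relative canonical divisors in positive characteristic, and Fujino \cite{Fuj16} applied it to weakly semistable families. Lemma \ref{lem:length} sharpens a device of \cite[\S9.2]{CHLX23}, where the constant is $2\dim X+1$. Lemma \ref{lem:foltame} follows the strategy of \cite[\S16]{CHLX23}. Running an MMP for the negative of a boundary divisor is familiar from connectedness theorems \cite{Bir20,FS23}. Removing lc centers one at a time comes from \cite{CLX23}, and the passage from vanishing to base-point-freeness is Fujino's \cite{Fuj11}. To our knowledge, the proof of Theorem \ref{thm:pos} by a length bound on fiber powers is new, as is the route to Theorem \ref{thm:van}.

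\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{sec:statements} gives the precise statements. Part \ref{part:1} contains the preliminaries and Theorem \ref{thm:pos}. Part \ref{part:2} treats foliations and Part \ref{part:3} treats g-pairs. These two parts are independent of each other.

\section{Statement of main results}\label{sec:statements}

\subsection{Generalized pairs}

\begin{thm}[Cone and contraction]\label{thm:cone}
Let $(X,B,\Mm)/U$ be an lc g-pair and $L=K_X+B+\Mm_X$. Let $\{R_j\}$ be the $L$-negative extremal rays of $\NE(X/U)$.
\begin{enumerate}
\item $\NE(X/U)=\NE(X/U)_{L\geq0}+\sum R_j$. Each $R_j$ is spanned by a rational curve $C_j$ with $0<-L\cdot C_j\leq2\dim X$.
\item If $A$ is ample$/U$, only finitely many $R_j$ are $(L+A)$-negative, and together with $\NE(X/U)_{L+A\geq0}$ they span $\NE(X/U)$. Hence the $R_j$ are countable and are discrete in the half-space $L<0$.
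\item Every $L$-negative extremal face $F$ has a Cartier supporting divisor. There is a contraction $c\colon X\to T$ over $U$ contracting exactly the curves$/U$ with class in $F$. A Cartier divisor vanishing on $F$ is linearly equivalent to the pullback of a Cartier divisor on $T$.
\end{enumerate}
\end{thm}

\begin{thm}[Base-point-freeness]\label{thm:bpf}
In the same setting, let $D$ be a nef$/U$ $\Rr$-Cartier divisor such that $aD-L$ is ample$/U$ for some $a>0$.
\begin{enumerate}
\item If $D$ is Cartier, then $\Oo_X(mD)$ is globally generated$/U$ for all $m\gg0$.
\item $D$ is semi-ample$/U$.
\end{enumerate}
\end{thm}

\subsection{Algebraically integrable foliations}
Let $(X,\Ff,B)/U$ and $A$ be as in Theorem \ref{thm:B}.

\begin{thm}[Minimal model program]\label{thm:folmmp}
The conclusions of Theorem \ref{thm:cone} hold for $L=K_\Ff+B$, with every $C_j$ tangent to $\Ff$. The flip of any small $L$-negative extremal contraction exists. All this remains true after any finite number of steps of an $L$-MMP$/U$.
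\end{thm}

\begin{thm}[Semi-ampleness]\label{thm:folbpf}
The divisor $K_\Ff+B+A$ is semi-ample$/U$ whenever it is nef$/U$.
\end{thm}

\begin{thm}[Good minimal models]\label{thm:folgmm}
If $B\geq A\geq0$, some $(K_\Ff+B)$-MMP$/U$ ends with a Mori fiber space or a good minimal model.
\end{thm}

In \cite{CHLX23} a good minimal model must also satisfy a condition called ACSS. We recall and verify it in Subsection \ref{sub:gmm}.

\part{Preliminaries and positivity}\label{part:1}

\section{Basic definitions and quoted results}

\subsection{Notation}
Our terminology is that of \cite{KM98,BCHM10}. Divisors have real coefficients unless they are called Cartier or reduced. A \emph{contraction} is a projective morphism $f$ of normal varieties with $f_*\Oo=\Oo$. Preimages $f^{-1}(\cdot)$ are reduced. The symbol $/U$ means ``over $U$'', and a curve$/U$ is a curve mapping to a point of $U$. If $X\to U$ is projective and $X\to Z$ is any morphism, then $X\to Z\times U$ is projective.

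A \emph{supporting divisor} of a face $F$ of $\NE(X/U)$ is a nef$/U$ $\Rr$-Cartier divisor $D$ with $D^\perp\cap\NE(X/U)=F$. If $F$ is $L$-negative, Kleiman's criterion gives
\begin{equation}\label{eq:kleiman}
aD-L\text{ is ample}/U\text{ for }a\gg0.
\end{equation}

\subsection{Generalized pairs}
A \emph{g-pair} $(X,B,\Mm)/U$ consists of a normal variety $X$ projective over $U$, a divisor $B\geq0$, and the b-divisor $\Mm$ defined by a nef$/U$ $\Rr$-Cartier divisor on some model over $X$. We require $L:=K_X+B+\Mm_X$ to be $\Rr$-Cartier, and we keep the letter $L$ for it.

For a projective birational morphism $f\colon Y\to X$, define $B_Y$ by $K_Y+B_Y+\Mm_Y=f^*L$. The g-pair is \emph{lc} (resp.\ \emph{klt}) if the coefficients of every $B_Y$ are $\leq1$ (resp.\ $<1$). In the lc case, an \emph{lc place} is a divisor of coefficient $1$, and an \emph{lc center} is the image of an lc place or $X$ itself. There are finitely many lc centers. For an lc center $V$, we write $\partial V$ for the reduced union of the lc centers strictly contained in $V$. Thus $\partial X$ is the non-klt locus.

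If $X$ is $\Qq$-factorial, then $\Mm_Y\leq f^*\Mm_X$ by the negativity lemma. So $(X,B)$ is lc whenever $(X,B,\Mm)$ is.

\subsection{Toroidal fibrations and foliations}
A \emph{toroidal fibration} will mean an equidimensional toroidal contraction $g\colon(Y,\Sigma_Y)\to(Z,\Sigma)$ with $Y$ $\Qq$-factorial and $(Z,\Sigma)$ log smooth. Then $Y$ is klt, $(Y,\Sigma_Y)$ is lc, and $\Sigma_Y=\Sigma_Y^h+g^{-1}(\Sigma)$, where $h$ denotes the horizontal part. We use two standard consequences of log smoothness.
\begin{itemize}
\item[(T1)] The sheaf $\Omega_Y(\log\Sigma_Y)$ is locally free with determinant $\omega_Y(\Sigma_Y)$, and contains $g^*\Omega_Z(\log\Sigma)$ as a subbundle. Logarithmic forms pull back to logarithmic forms.
\item[(T2)] Let $\Sigma'\geq\Sigma$ be a reduced snc divisor on an open subset of $Z$. Over that subset, $g^*(\Sigma'-\Sigma)$ is reduced, and $g$ is toroidal for $\Sigma_Y+g^*(\Sigma'-\Sigma)$ and $\Sigma'$.
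\end{itemize}

An \emph{algebraically integrable foliation} $\Ff\subset T_X$ is the saturated relative tangent sheaf of a dominant rational map $X\dashrightarrow Z$, and $\Oo_X(-K_\Ff)\cong\det\Ff$. For a prime divisor $P$ on or over $X$, put $\epsilon(P)=1$ if $P$ dominates $Z$ and $\epsilon(P)=0$ otherwise. In a \emph{foliated triple} $(X,\Ff,B)/U$, the morphism $X\to U$ is projective, $B\geq0$, and $K_\Ff+B$ is $\Rr$-Cartier. Discrepancies $a(P)$ are defined as for pairs, using $K_\Ff$ in place of $K_X$. The triple is \emph{lc} if $a(P)\geq-\epsilon(P)$ for all $P$. Its lc centers are the centers of the $P$ with equality.

An lc triple is \emph{F-dlt} if there is a projective birational morphism $h\colon Y\to X$ such that:
\begin{itemize}
\item the induced foliation $\Ff_Y$ is defined by a toroidal fibration $g_Y\colon(Y,\Sigma_Y)\to(Z,\Sigma)$;
\item $\Sigma_Y$ contains $h^{-1}_*B$ and the $h$-exceptional divisors;
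\item $a(P)>-\epsilon(P)$ for every $h$-exceptional $P$.
\end{itemize}
For a toroidal fibration, the formula for $K_{\Ff_Y}$ in \cite[2.9]{Dru17} reads
\begin{equation}\label{eq:KF}
K_{\Ff_Y}=K_Y+g_Y^{-1}(\Sigma)-g_Y^*(K_Z+\Sigma).
\end{equation}

\subsection{Quoted results}\label{sub:quoted}
We freely use the negativity lemma, divisorial adjunction, Kawamata--Viehweg vanishing, and the cone, contraction and base-point-free theorems for klt pairs \cite{KMM87,KM98}. We also use the following.

\begin{itemize}
\item[(Q1)] \cite[Corollaries 1.4.1, 1.4.2, 3.9.2]{BCHM10}. Let $(X,\Theta)/U$ be $\Qq$-factorial klt with $\Theta$ big$/U$. Flips exist, and the MMP$/U$ with scaling of an ample divisor terminates. If $K_X+\Theta$ is nef$/U$, it is semi-ample$/U$.

\item[(Q2)] \cite[Theorem 1]{Kaw91}; for real coefficients, \cite[Theorem 1.13]{Fuj25}. Let $(X,\Theta)/U$ be klt, and let $R$ be a $(K_X+\Theta)$-negative extremal ray whose contraction has fibers of dimension $\leq e$. Then $R$ is spanned by a rational curve $C$ with $-(K_X+\Theta)\cdot C\leq2e$.

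\item[(Q3)] \cite[Lemma 3.3]{Bir12}. Let $X\to U$ be a contraction with $X$ $\Qq$-factorial. Call $E\geq0$ \emph{very exceptional} if it is vertical and every prime divisor of $U$ is the image of a prime divisor not in $E$. If such an $E$ is a limit of movable$/U$ divisors, then $E=0$.

\item[(Q4)] \cite[Theorem 2.1, Proposition 4.4]{AK00}, \cite{ADK13}, as formulated in \cite[Theorem 2.2]{ACSS21}. Given a contraction $S\to V$ and a divisor on $S$, there are projective birational morphisms $p\colon Y\to S$ and $\mu\colon Z\to V$ inducing a toroidal fibration $(Y,\Sigma_Y)\to(Z,\Sigma)$. One can arrange that $\Sigma_Y$ contains the transform of the given divisor and all $p$-exceptional divisors.

\item[(Q5)] \cite[Theorem 18.22]{Kol+92}, applied to general hyperplane sections. If $X$ is $\Qq$-factorial and $(X,\Theta)$ is lc, a subvariety of codimension $c$ lies in at most $c$ components of $\lfloor\Theta\rfloor$.
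\end{itemize}

\section{Basic properties of generalized pairs}

\subsection{Perturbation and crepant models}
The first three lemmas are known (see \cite[\S4]{BZ16} and \cite[\S3]{HL22}). We include the proofs.

\begin{lem}\label{lem:perturb}
Let $(X,B,\Mm)/U$ be either klt, or lc with $X$ $\Qq$-factorial klt. For every ample$/U$ divisor $H$ there is a klt pair $(X,\Theta)$ with $\Theta$ big$/U$ and $K_X+\Theta\sim_{\Rr,U}L+H$.
\end{lem}
\begin{proof}
In the second case, for $0<t\ll1$ the g-pair $(X,(1-t)B,(1-t)\Mm)$ is klt and $H+t(B+\Mm_X)$ is ample$/U$. So we may assume the first case. Take a log resolution $f\colon Y\to X$ to which $\Mm$ descends. Since $\Mm_Y+f^*H$ is nef and big over $U$, it is $\Rr$-linearly equivalent over $U$ to some $G\geq0$ with $(Y,B_Y+G)$ sub-klt. Put $\Theta=B+f_*G$.
\end{proof}

\begin{lem}\label{lem:mmp}
Let $(X,B,\Mm)/U$ be lc with $X$ $\Qq$-factorial klt.
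\begin{enumerate}
\item Any $L$-negative extremal ray $R$ can be contracted, flips exist, and birational steps preserve the hypotheses. If the contraction has fibers of dimension $\leq e$, then $R$ is spanned by a rational curve $C$ with $-L\cdot C\leq2e$.
\item Let $H$ be ample$/U$ with $L+H$ pseudo-effective$/U$. Then finitely many MMP steps$/U$, each negative for both $L$ and $L+H$, make $L+H$ nef$/U$.
\item Suppose that $X\to U$ is a contraction, $L\sim_{\Rr,U}E\geq0$, and $E$ is very exceptional over an open set $U^\circ$. Then finitely many steps of an $L$-MMP$/U$ make $E$ zero over $U^\circ$. They contract only components of $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ray $R$ is $(L+H)$-negative for all small ample $H$. Apply Lemma \ref{lem:perturb}, (Q1) and (Q2). A rational curve $C$ of least degree in $R$ satisfies $-(L+H)\cdot C\leq2e$ for all such $H$. Let $H$ tend to $0$.

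(2) Run the $(L+H)$-MMP with scaling of $H$. It terminates by Lemma \ref{lem:perturb} and (Q1). Each step is $H$-positive, hence $L$-negative.

(3) Apply (2) to $H/k$ for $k=1,2,\dots$. The steps are $E$-negative, so they contract only components of $E$. For infinitely many $k$ they contract the same components, and the resulting models are isomorphic in codimension one. On any one of these models $E$ is a limit of movable$/U$ divisors. Apply (Q3) over $U^\circ$.
\end{proof}

A \emph{crepant model} of an lc g-pair will mean a projective birational morphism $Y\to X$ with $Y$ $\Qq$-factorial klt and $B_Y\geq0$.

\begin{lem}\label{lem:crepant}
Any finite set of lc places of an lc g-pair appears on some crepant model.
\end{lem}
\begin{proof}
Take a log resolution $W$ containing them to which $\Mm$ descends. Write $B_W=B^+-B^-$ with positive and negative parts. Then $K_W+B^++\Mm_W\sim_{\Rr,X}B^-$, and $B^-$ is exceptional. Contract $B^-$ by Lemma \ref{lem:mmp}(3).
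\end{proof}

The constant in the next lemma does not depend on $\dim X$.

\begin{lem}\label{lem:length}
Let $(X,B,\Mm)/U$ be lc, $g\colon X\to Z$ a morphism, $n=\dim Z$, and $A_Z$ a very ample Cartier divisor on $Z$. If $L$ is nef$/Z\times U$, then $L+2n\,g^*A_Z$ is nef$/U$.
\end{lem}
\begin{proof}
We may replace $X$ by a crepant model. Suppose that $L+2n\,g^*A_Z$ is negative on an extremal ray $R$ of $\NE(X/U)$. Then $L\cdot R<0$, so $g$ contracts no curve in $R$. Each fiber of the contraction of $R$ is therefore finite over $Z$ and has dimension $\leq n$. By Lemma \ref{lem:mmp}(1), $R$ is spanned by a curve $C$ with $-L\cdot C\leq2n\leq2n\,g^*A_Z\cdot C$. This is a contradiction.
\end{proof}

\subsection{A criterion for the cone theorem}

\begin{lem}\label{lem:cone}
Let $X\to U$ be projective, $L$ an $\Rr$-Cartier divisor, and $\mathcal C$ a set of curves$/U$ satisfying $0<-L\cdot C\leq2\dim X$. Assume that whenever $H$ is ample$/U$ and $L+H$ is not nef$/U$, some $C\in\mathcal C$ has $(L+H)\cdot C<0$.
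\begin{enumerate}
\item Every $L$-negative extremal ray is spanned by a member of $\mathcal C$. For $A$ ample$/U$, only finitely many are $(L+A)$-negative.
\item Every $L$-negative extremal face $F$ is spanned by finitely many members of $\mathcal C$ and has a Cartier supporting divisor. Any supporting divisor of $F$ is a positive combination of Cartier ones.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A member of $\mathcal C$ with $(L+A)\cdot C<0$ has $A\cdot C<2\dim X$, so such members have finitely many classes. Together with $\NE(X/U)_{L+A\geq0}$ they span a closed cone $\mathcal K$. It suffices to show that $\mathcal K=\NE(X/U)$ for every $A$.

Otherwise some non-nef class $D$ is positive on $\mathcal K\setminus0$. The dual of $\NE(X/U)_{L+A\geq0}$ is the closure of the cone spanned by $L+A$ and the nef classes, and $D$ lies in its interior. So $D=t(L+A)+H$ with $H$ ample and $t\geq0$. Since $D$ is not nef, $t>0$. Now $L+A+H/t$ is positive on $\mathcal C$ but not nef, contrary to the assumption.

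(2) Choose $A$ so small that $F$ is $(L+A)$-negative. Then (1) gives the first claim, so $F^\perp$ is a rational subspace. Let $\mathcal K'$ be the closed cone spanned by $\NE(X/U)_{L+A\geq0}$ and the $(L+A)$-negative extremal rays outside $F$. Then $\NE(X/U)=\mathcal K'+F$. As $F$ is a face, $\mathcal K'$ meets the linear span of $F$ only in $0$. The supporting classes are the elements of $F^\perp$ positive on $\mathcal K'\setminus0$, so they form a nonempty open subset of $F^\perp$. This subset has rational points. For the last claim, write the given divisor as $\sum r_iD_i$ with $D_i$ Cartier. Then express $(r_i)$ as a convex combination of nearby rational vectors whose divisors vanish on $F$.
\end{proof}

Since $\NE(X/U)$ is spanned by its extremal rays, (1) includes the decompositions in Theorem \ref{thm:cone}(1)(2).

\section{Positivity from fiber powers}

\subsection{Tame families}

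\begin{defn}\label{def:tame}
Let $(X,\Delta,\Mm)/U$ be a g-pair with $X$ $\Qq$-factorial klt. Let $g\colon X\to Z$ be a morphism; $Z$ need not be a variety over $U$. We call the g-pair \emph{tame over $(Z,\Sigma)$} if there are
\begin{itemize}
\item a toroidal fibration $g_Y\colon(Y,\Sigma_Y)\to(Z,\Sigma)$ with $Y$ projective over $U$,
\item a divisor $\Delta_Y$ with $g_Y^{-1}(\Sigma)\leq\Delta_Y\leq\Sigma_Y$, and
\item a birational contraction $\phi\colon Y\dashrightarrow X$ over $Z\times U$,
\end{itemize}
such that $\Mm$ descends to $Y$, $\phi_*\Delta_Y=\Delta$, and $\phi$ is $(K_Y+\Delta_Y+\Mm_Y)$-non-positive. We then put
\[N_X:=K_X+\Delta+\Mm_X-g^*(K_Z+\Sigma),\]
and define $N_Y$ in the same way.
\end{defn}

A tame g-pair is lc, and birational steps of an $N_X$-MMP$/Z\times U$ preserve tameness. The morphism $g$ is proper, because $X$ and $Y$ have the same image in $Z\times U$. Hence it is a contraction.

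\begin{lem}\label{lem:equi}
For a tame g-pair, $g$ is equidimensional.
\end{lem}
\begin{proof}
Let $n=\dim Z$. Near a closed point $z$, enlarge $\Sigma$ to an snc divisor $\Sigma'$ with $n$ components $P_i$ through $z$. By (T2), $(Y,\Delta_Y+g_Y^*(\Sigma'-\Sigma),\Mm)$ is lc. Hence $(X,\Delta+g^*(\Sigma'-\Sigma))$ is lc. Every divisor of $X$ appears on $Y$, so the $g^{-1}(P_i)$ have no common components, and all their components have coefficient $1$ in this pair. By (Q5), each component of $g^{-1}(z)$ has codimension $\geq n$.
\end{proof}

\subsection{The positivity theorem}

\begin{thm}\label{thm:pos}
Let $(X,\Delta,\Mm)/U$ be tame over $(Z,\Sigma)$, and let $H$ be a nef$/U$ divisor on $X$. If $N_X+H$ is nef$/Z\times U$, then it is nef$/U$.
\end{thm}
\begin{proof}
\noindent\textbf{Step 1.} We set up the fiber powers.

Put $n=\dim Z$ and $e=\dim X-n$, and fix $s\geq1$. The generic fiber of $g$ is geometrically integral, so exactly one component of the $s$-fold product $X\times_Z\dots\times_ZX$ dominates $Z$. Let $X_s$ be its normalization, with morphisms $p_i\colon X_s\to X$ and $g_s\colon X_s\to Z$. The fiber product is closed in $X^s$, so $X_s$ is projective over $U^s$.

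Choose a resolution $r\colon W\to X_s$ such that each $p_i\circ r$ factors through a common resolution of $X$ and $Y$. Let $q_i\colon W\to Y$ be the induced morphisms. We may assume that a reduced snc divisor $\Sigma_W$ contains every $q_i^{-1}(\Sigma_Y)$.

Take a rational $n$-form $\alpha$ on $Z$ and a rational $e$-form $\beta$ on $Y$ with $\alpha\wedge\beta\neq0$. Define $K_Z$ by $\alpha$, define $K_X$ and $K_Y$ by $\alpha\wedge\beta$, and define $K_W$ by $\alpha\wedge q_1^*\beta\wedge\dots\wedge q_s^*\beta$. Put
\[L_s=\sum_ip_i^*(N_X+H)+g_s^*(K_Z+\Sigma),\qquad M_W=\sum_i(q_i^*\Mm_Y+r^*p_i^*H),\]
and define $\Gamma$ by $K_W+\Gamma+M_W=r^*L_s$. Note that $M_W$ is nef$/U^s$.

\medskip
\noindent\textbf{Step 2.} We show that $\Gamma\leq\Sigma_W$.

Let $w\in W$, and let $\alpha_0$ generate $\omega_Z(\Sigma)$ at the image of $w$. By (T1) there are logarithmic $e$-forms $\beta_i$ such that $\alpha_0\wedge\beta_i$ generates $\omega_Y(\Sigma_Y)$ at $q_i(w)$. Put $\omega=\alpha_0\wedge q_1^*\beta_1\wedge\dots\wedge q_s^*\beta_s$. Near $w$ we have
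\[K_W=\operatorname{div}(\omega)+r^*g_s^*(K_Z+\Sigma)+\sum_iq_i^*\bigl(K_Y+\Sigma_Y-g_Y^*(K_Z+\Sigma)\bigr),\]
and therefore
\begin{equation}\label{eq:gamma}
\Gamma=-\operatorname{div}(\omega)-\sum_iq_i^*(\Sigma_Y-\Delta_Y)-\sum_i(q_i^*N_Y-r^*p_i^*N_X).
\end{equation}
Both sums are effective by Definition \ref{def:tame}. The form $\omega$ is logarithmic, so $-\operatorname{div}(\omega)\leq\Sigma_W$.

\medskip
\noindent\textbf{Step 3.} We show that $r_*\Gamma\geq0$.

Let $Q$ be a prime divisor on $X_s$ and $Q_i=p_i(Q)$. By Lemma \ref{lem:equi} the fibers of $p_i$ have dimension $\leq(s-1)e$, so $Q_i$ has codimension $\leq1$ in $X$. Thus $\phi^{-1}$ is an isomorphism at the generic point of $Q_i$. We identify $X$ with $Y$ there.

Suppose first that $g_s(Q)\not\subset\Sigma$. Then $g$ is smooth at the generic point of each $Q_i$. This follows from generic smoothness if $Q_i$ dominates $Z$, and from (T2) otherwise. So near the generic point of $Q$ we have $K_{X_s/Z}=\sum p_i^*K_{X/Z}$ and $\Gamma=\sum p_i^*\Delta\geq0$.

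Suppose next that $g_s(Q)\subset\Sigma$. Then each $Q_i$ is a divisor dominating the same component $P$ of $\Sigma$, and both sums in \eqref{eq:gamma} vanish along $Q$. Let $t$ be a local equation of $P$. Let $y=(y_1,\dots,y_{n-1})$ be functions restricting to a transcendence basis of $\mathbb C(P)$. Let $x_i=(x_{i1},\dots,x_{ie})$ complete it to one of $\mathbb C(Q_i)$. We may take $\alpha_0=\frac{dt}{t}\wedge dy$ and $\beta_i=dx_i$, so that
\[\omega=\frac{dt}{t}\wedge dy\wedge dx_1\wedge\dots\wedge dx_s.\]
Since $X_s\to X^s$ is finite, $\mathbb C(Q)$ is algebraic over $\mathbb C(y,x_1,\dots,x_s)$. There are $n-1+se=\dim Q$ of these functions, so they are algebraically independent on $Q$. Hence $\omega$ has nonzero residue along $Q$, and $\mult_Q\Gamma=1$.

\medskip
\noindent\textbf{Step 4.} We conclude.

By Steps 2 and 3, $(X_s,r_*\Gamma,\overline{M_W})/U^s$ is an lc g-pair with log canonical divisor $L_s$. By hypothesis $L_s$ is nef$/Z\times U^s$. Fix a very ample $A_Z$ on $Z$. Lemma \ref{lem:length} shows that $L_s+2n\,g_s^*A_Z$ is nef$/U^s$.

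The fiber product is smooth over $Z$ at the generic point of the diagonal. As $X$ is normal, the diagonal lifts to a morphism $X\to X_s$. Pulling back, we find that
\[s(N_X+H)+g^*(K_Z+\Sigma+2nA_Z)\]
is nef$/U$. Divide by $s$ and let $s\to\infty$.
\end{proof}

\part{MMP for algebraically integrable foliations}\label{part:2}

\section{Reduction to the ordinary MMP}

In this section $(X,\Ff,B)/U$ and $A$ are as in Theorem \ref{thm:B}. Let $h\colon Y\to X$ and $g_Y\colon(Y,\Sigma_Y)\to(Z,\Sigma)$ be as in the definition of F-dlt, and let $A_Z$ be very ample on $Z$. Put
\[B_Y=h_*^{-1}B+\sum_{P\ h\text{-exceptional}}\epsilon(P)P,\qquad\Delta_Y=B_Y+g_Y^{-1}(\Sigma).\]
Since the triple is lc, $B$ is horizontal with coefficients $\leq1$. So $\Delta_Y\leq\Sigma_Y$.

\subsection{Cone theorem, contractions and flips}

\begin{lem}\label{lem:foltame}
The morphism $h$ is a composition of steps of a $(K_Y+\Delta_Y)$-MMP$/Z\times X$. In particular $\Ff$ is induced by a morphism $g\colon X\to Z$, the pair $(X,\Delta:=B+g^{-1}(\Sigma))/U$ is tame, and $N_X=K_\Ff+B$.
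\end{lem}
\begin{proof}
By \eqref{eq:KF},
\[N_Y=K_{\Ff_Y}+B_Y=h^*(K_\Ff+B)+E,\]
where $E\geq0$ is exceptional and contains every exceptional divisor. Since $X$ is $\Qq$-factorial, there is an exceptional divisor $H$ that is ample$/X$ \cite[Lemma 2.62]{KM98}. Scale it so that $E+H$ is effective with the same support as $E$.

Apply Lemma \ref{lem:mmp}(2) to $(Y,\Delta_Y)$ and $H$ over $Z\times X$. We obtain $Y\dashrightarrow Y'$ such that $N_{Y'}+H'$ is nef$/Z\times X$, where primes denote transforms. The g-pair $(Y',\Delta_{Y'},\overline H)/X$ is tame. By Theorem \ref{thm:pos}, $N_{Y'}+H'\equiv_XE'+H'$ is nef$/X$. The negativity lemma gives $E'+H'=0$. So $Y'\to X$ is small, hence an isomorphism because $X$ is $\Qq$-factorial.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:folmmp} and \ref{thm:folbpf}]
We use only that $(X,\Delta)/U$ is tame and that $N:=N_X=K_\Ff+B$. On curves contracted by $g$, the divisors $N$ and $K_X+\Delta$ agree.

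Let $\mathcal C$ be the set of rational curves$/Z\times U$ with $0<-N\cdot C\leq2\dim X$. They lie in fibers of the equidimensional contraction $g$, so they are tangent to $\Ff$. Suppose that $H$ is ample$/U$ and $N+H$ is not nef$/U$. By Theorem \ref{thm:pos}, $N+H$ is negative on an extremal ray of $\NE(X/Z\times U)$. This ray is $(K_X+\Delta)$-negative, so a member of $\mathcal C$ spans it by Lemma \ref{lem:mmp}(1). Lemma \ref{lem:cone} now gives the cone theorem.

Let $F$ be an $N$-negative extremal face. It is spanned by members of $\mathcal C$, so it is $(K_X+\Delta)$-negative and $g^*A_Z$ vanishes on it. Lemma \ref{lem:perturb} and the klt contraction theorem give $c\colon X\to T$ and the descent of Cartier divisors. The morphism $g$ is constant on the fibers of $c$, so it factors through $c$. Hence $N-(K_X+\Delta)$ is pulled back from $T$.

A step of the $N$-MMP$/U$ is therefore a step of the $(K_X+\Delta)$-MMP$/Z\times U$. So flips exist and tameness is preserved, and the argument applies again after each step.

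Finally, if $D=N+A$ is nef$/U$, it supports an $N$-negative face. We have seen that this face is $(K_X+\Delta)$-negative. By \eqref{eq:kleiman}, $aD-(K_X+\Delta)$ is ample$/U$ for $a\gg0$. Then $D$ is semi-ample$/U$ by Lemma \ref{lem:perturb} and (Q1).
\end{proof}

\subsection{Good minimal models}\label{sub:gmm}
The output $(X',\Ff',B')$ of an MMP is a good minimal model in the sense of \cite[\S9.1]{CHLX23} if $K_{\Ff'}+B'$ is semi-ample$/U$ and the triple is $\Qq$-factorial ACSS. Suppose that the triple is $\Qq$-factorial lc and that $\Ff'$ is induced by an equidimensional contraction $g'\colon X'\to Z$. Put $\Delta'=B'+g'^{-1}(\Sigma)$. The definition of ACSS \cite[\S7.2]{CHLX23} is then satisfied if the following hold for some $\delta>0$.
\begin{itemize}
\item[(a)] For each $\Sigma'$ as in (T2), the pair $(X',\Delta'+\delta\{B'\}+g'^*(\Sigma'-\Sigma))$ is lc, and is toroidal at the generic point of each of its lc centers.
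\item[(b)] At the generic point of each lc center of $(X',\Ff',B')$, the divisor $\Delta'$ is reduced and $(X',\Delta')\to(Z,\Sigma)$ is toroidal.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:folgmm}]
\noindent\textbf{Step 1.} We run the MMP.

Apply Lemma \ref{lem:perturb} to $(X,\Delta-A)$ and $A$. By (Q1), a $(K_X+\Delta)$-MMP$/Z\times U$ with scaling terminates, say on $g'\colon X'\to Z$. Its steps are steps of a $(K_\Ff+B)$-MMP$/U$. If it ends with a Mori fiber space, we are done. Otherwise $N_{X'}\sim_\Rr c^*N_T$ for a contraction $c\colon X'\to T$ over $Z\times U$ and a divisor $N_T$ that is ample$/Z\times U$.

\medskip
\noindent\textbf{Step 2.} We show that $N_T$ is ample$/U$.

Choose $t>0$ such that $A_t:=A-t\,g^*A_Z$ is ample$/U$. On $Y$, replace $\Delta_Y$ by $\Delta_Y-h_*^{-1}A$ and add the nef part $h^*A_t$. This changes $K_Y+\Delta_Y$ by an effective $h$-exceptional divisor and a pullback from $Z$. So $(X',\Delta'-A',\overline{A_t})/U$ is tame, where $A'$ is the transform of $A$. Its relative log canonical divisor is $N_{X'}-t\,g'^*A_Z$, which is nef$/U$ by Theorem \ref{thm:pos}.

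Let $A_T$ be the pullback of $A_Z$ to $T$. Then $N_T-tA_T$ is nef$/U$, while $N_T+kA_T$ is ample$/U$ for $k\gg0$. So $N_T$ is ample$/U$, and $K_{\Ff'}+B'=N_{X'}$ is semi-ample$/U$.

\medskip
\noindent\textbf{Step 3.} We check the ACSS condition.

The contraction $g'$ is equidimensional by Lemma \ref{lem:equi}. The triple $(Y,\Ff_Y,\Sigma_Y^h)$ is lc. Indeed, by (Q4) any divisor over $Y$ appears on a higher toroidal fibration whose boundary contains the preimage of $\Sigma_Y$. By \eqref{eq:KF}, $K_{\Ff_Y}+\Sigma_Y^h$ is the divisor of relative logarithmic top forms, and these pull back by (T1).

Take $\delta$ small. On $Y$, the pair in (a) and the triple in (b) both stay lc when the coefficients along $\Supp(\Sigma_Y-\Delta_Y)$ are raised to $1$. So this support contains none of their lc centers, and (a) and (b) hold on $Y$.

The finitely many steps from $Y$ to $X'$ are over $Z$. For small $\delta$, independent of $\Sigma'$, they are negative for both the pair and the triple. By the negativity lemma, discrepancies do not decrease, and they increase over the locus where a step is not an isomorphism. So log canonicity is preserved, and $X'\dashrightarrow Y$ is an isomorphism at the generic point of every lc center. Thus (a) and (b) hold on $X'$.
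\end{proof}

\part{Canonical bundle formula and MMP for generalized pairs}\label{part:3}

\section{Canonical bundle formula and subadjunction}

\subsection{Canonical bundle formula}

\begin{thm}\label{thm:cbf}
Let $(S,B,\Mm)/U$ be an lc g-pair and $h\colon S\to V$ a contraction$/U$. Suppose that $K_S+B+\Mm_S\sim_\Rr h^*L_V$ for an $\Rr$-Cartier divisor $L_V$. Then $L_V$ is the log canonical divisor of an lc g-pair on $V$ over $U$. Its non-klt locus is the union of the images of the lc centers of $S$ that do not dominate $V$.
\end{thm}
\begin{proof}
Take a log resolution of $S$ to which $\Mm$ descends and which contains an lc place over each lc center other than $S$. Apply (Q4) to it. We get $p\colon Y\to S$, $\mu\colon Z\to V$, and a toroidal fibration $g\colon(Y,\Sigma_Y)\to(Z,\Sigma)$ with $\Supp B_Y\subset\Sigma_Y$. For each component $P$ of $\Sigma$, put
\[t_P=\min_Q\frac{1-\mult_QB_Y}{\mult_Qg^*P}\geq0,\]
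where $Q$ runs over the components of $g^{-1}(P)$. Define
\begin{align*}
B_Z&=\Sigma-\textstyle\sum t_PP,& M_Z&=\mu^*L_V-K_Z-B_Z,\\
\Delta_Y&=(B_Y^h)^{\geq0}+g^{-1}(\Sigma),& E&=\Delta_Y-B_Y-\textstyle\sum t_P\,g^*P.
\end{align*}
Then $(Y,\Delta_Y,\Mm)/U$ is tame, $E\geq0$, and
\[N_Y\sim_\Rr g^*M_Z+E.\]
The horizontal part of $E$ is $p$-exceptional because $B\geq0$. The vertical part is very exceptional$/Z$ by the choice of $t_P$.

We contract $E$ by using Lemma \ref{lem:mmp}(3) twice. First work over the normalization $S_1$ of the image of $Y\to S\times Z$. Over a suitable dense open subset of $V$ we have $S_1=S$, and there $E$ is exceptional. So an MMP$/S_1$ contracts the horizontal part of $E$. What remains of $E$ is very exceptional$/Z$, and an MMP$/Z$ contracts it.

We reach a tame g-pair on some $g'\colon X'\to Z$ with $N_{X'}\sim_\Rr g'^*M_Z$. By Theorem \ref{thm:pos}, $M_Z$ is nef$/U$.

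Next we check that $B_V:=\mu_*B_Z\geq0$. If $P\subset\Sigma$ is not $\mu$-exceptional, some prime divisor of $S$ dominates $\mu(P)$. Its transform $Q$ has $\mult_QB_Y\geq0$, so $t_P\leq1$.

Since $K_Z+B_Z+M_Z=\mu^*L_V$ and $B_Z\leq\Sigma$, the g-pair $(V,B_V,\overline{M_Z})/U$ is lc. Its non-klt locus is the union of the $\mu(P)$ with $t_P=0$. These are the images of the vertical components of $B_Y$ of coefficient $1$, as required.
\end{proof}

\subsection{Lc centers and subadjunction}
Fix an lc g-pair $(X,B,\Mm)/U$.

\begin{lem}\label{lem:fiber}
Let $S$ and $T$ be lc places with centers $V\not\subset V'$ respectively, and let $x\in V'$ be a closed point. There is a crepant model $f\colon Y\to X$ containing $S$ and $T$ such that $f^{-1}(x)\subset T$.
\end{lem}
\begin{proof}
Among the crepant models containing $S$ and $T$, choose one for which $f^{-1}(x)\setminus T$ has the fewest irreducible components. Suppose that this set is nonempty. The fiber $f^{-1}(x)$ is connected and meets $T$, so one of its components $F$ meets $T$ without lying in $T$. Choose an ample$/X$ divisor $H$ so small that $(H-T)|_F$ is not pseudo-effective.

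The log canonical divisor of $(Y,B_Y-T,\Mm)$ is $\equiv_X-T$. By Lemma \ref{lem:mmp}(2) there is a sequence of $T$-positive steps $\phi\colon Y\dashrightarrow Y'$ over $X$ after which $H-T$ is nef$/X$. These steps cannot contract $T$. They are isomorphisms over $X\setminus V'$, so they do not contract $S$. Thus $Y'$ is again a crepant model containing both.

In each step, every contracted curve meets $T$ and every flipped curve lies in $T$. Therefore $\phi^{-1}$ restricts to an open immersion $Y'\setminus T\to Y\setminus T$. On the normalized graph of $\phi$, the pullback of $H-T$ is the sum of a nef$/X$ divisor and an effective divisor, and the latter vanishes over the image of this immersion. If the image met $F$, then $(H-T)|_F$ would be pseudo-effective. So it misses $F$, and $Y'$ contradicts the choice of $Y$.
\end{proof}

\begin{prop}\label{prop:centers}
Let $V$ and $V'$ be lc centers.
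\begin{enumerate}
\item $V\cap V'$ is a union of lc centers.
\item There are a finite surjection $\rho\colon\widetilde V\to V$ and an lc g-pair on $\widetilde V$ over $U$ whose log canonical divisor is $\sim_\Rr\rho^*L$, such that $\partial\widetilde V=\rho^{-1}(\partial V)$.
\item The normalization $V^\nu\to V$ is bijective over $V\setminus\partial V$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $V\neq X$. Let $S$ be an lc place with center $V$, on a crepant model $f\colon Y\to X$. Divisorial adjunction \cite[Definition 4.7, Remark 4.8]{BZ16} gives an lc g-pair $(S^\nu,B_S,\Mm^S)/U$ on the normalization of $S$, whose log canonical divisor is the pullback of $L$. It is defined by restriction on a log resolution. So its lc centers map onto lc centers of $X$, and changing $Y$ changes it only by a crepant birational map.

Let $S^\nu\to\widetilde V\xrightarrow{\rho}V$ be the Stein factorization, and apply Theorem \ref{thm:cbf} to the first morphism. We get an lc g-pair on $\widetilde V$ with $\partial\widetilde V\subset\rho^{-1}(\partial V)$. The images in $\widetilde V$ of the lc centers of $S^\nu$ do not depend on $Y$.

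Suppose that $V\not\subset V'$, and let $\tilde x\in\widetilde V$ be a closed point with $x=\rho(\tilde x)\in V'$. Choose an lc place $T$ with center $V'$, and choose $Y$ as in Lemma \ref{lem:fiber}. The fiber of $S^\nu$ over $\tilde x$ lies in the preimage of $T$. This preimage has pure codimension one, because $T$ is $\Qq$-Cartier. Let $P$ be one of its components meeting that fiber.

Transversally to the image of $P$, the pair $(Y,S+T)$ is an lc surface pair with two reduced branches. By \cite[Theorem 4.15]{KM98} it is a cyclic quotient of the plane with its coordinate axes. So $P$ has coefficient $1$ in $\operatorname{Diff}_{S^\nu}(T)\leq B_S$. Thus $P$ is an lc center of $S^\nu$ that maps into $V'$ and whose image contains $\tilde x$. This proves (1). Taking $V'\subsetneq V$ gives $\rho^{-1}(\partial V)\subset\partial\widetilde V$, which proves (2).

For (3), suppose that $V$ has two branches at $x$. On a suitable affine \'etale neighborhood $X'$ of $x$ they become distinct irreducible components. Pull the g-pair back to $X'$, regarded over itself. Its lc centers are the components of the preimages of the lc centers of $X$. By (1) applied on $X'$, a smaller lc center passes through $x$, so $x\in\partial V$.
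\end{proof}

\section{Vanishing and base-point-freeness}

In this section $(X,B,\Mm)/U$ is an lc g-pair, with structure morphism $\pi\colon X\to U$.

\subsection{Vanishing theorem}
Consider a function on the closed points of a reduced scheme of finite type. Call it \emph{c-regular} if its pullback by some finite surjection is regular. This property is preserved by pullback. The scheme is seminormal exactly when c-regular functions on its open subsets are regular. Normal varieties and snc divisors are seminormal. The following lemma is standard.

\begin{lem}\label{lem:nklt}
The scheme $\partial X$ is seminormal. If $D$ is Cartier and $D-L$ is ample$/U$, then $R^i\pi_*\Ii_{\partial X}(D)=0$ for $i>0$.
\end{lem}
\begin{proof}
Let $f\colon Y\to X$ be a log resolution to which $\Mm$ descends. Write $\lfloor B_Y\rfloor=S-E$, where $S=B_Y^{=1}$ and $E\geq0$ is exceptional. Then $f_*\Oo_Y(E-S)=\Ii_{\partial X}$, and
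\[E-S+f^*D=K_Y+\{B_Y\}+\Mm_Y+f^*(D-L).\]
By Kawamata--Viehweg vanishing, this divisor has no higher direct images on $X$ or on $U$. The Leray spectral sequence gives the second claim.

Since $R^1f_*\Oo_Y(E-S)=0$, the map $\Oo_X=f_*\Oo_Y(E)\to f_*\Oo_S(E)$ is onto. It factors through $\Oo_{\partial X}\subset f_*\Oo_S\subset f_*\Oo_S(E)$, so $\Oo_{\partial X}=f_*\Oo_S$. A c-regular function on $\partial X$ is regular on $S$, hence on $\partial X$.
\end{proof}

\begin{thm}\label{thm:van}
Let $W$ be a reduced union of lc centers, possibly empty. Then $W$ is seminormal. If $D$ is Cartier and $D-L$ is ample$/U$, then $R^i\pi_*\Ii_W(D)=0$ for $i>0$.
\end{thm}
\begin{proof}
Both claims are trivial for $W=X$. Assume them for $W$. Let $V$ be an irreducible component of $W$, and let $W'$ be the union of all lc centers in $W$ other than $V$. Every union of lc centers is reached from $X$ by such steps, so it suffices to treat $W'$.

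By Proposition \ref{prop:centers}(1), $V\cap W'=\partial V$. Take $\rho\colon\widetilde V\to V$ as in Proposition \ref{prop:centers}(2). We work over an affine open subset of $W$. Suppose that $w$ is c-regular on $W'$, that $u$ is regular on $\widetilde V$, and that $u=\rho^*w$ on $\partial\widetilde V=\rho^{-1}(W')$.

The normalized trace $\frac1{\deg\rho}\operatorname{Tr}(u)$ is regular on $V^\nu$. Its value at a point is a weighted average of the values of $u$ above that point. So over $\partial V$ it agrees with $w$. Elsewhere $V^\nu\to V$ is bijective, by Proposition \ref{prop:centers}(3). Hence the normalized trace and $w$ define a single c-regular function $\tau(u,w)$ on $W$. It is regular because $W$ is seminormal.

Given any c-regular $w$ on $W'$, the function $\rho^*w$ is regular on $\partial\widetilde V$ by Lemma \ref{lem:nklt}. Extend it to a regular function $u$ on $\widetilde V$. Then $w=\tau(u,w)|_{W'}$ is regular. So $W'$ is seminormal.

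Next, $u\mapsto\tau(u,0)$ is an $\Oo_W$-linear left inverse of the pullback map
\[\Ii_{W'}/\Ii_W\longrightarrow\rho_*\Ii_{\partial\widetilde V}.\]
So $\Ii_{W'}/\Ii_W$ is a direct summand of $\rho_*\Ii_{\partial\widetilde V}$. By Lemma \ref{lem:nklt} on $\widetilde V$, its twist by $D$ has no higher direct images on $U$. The same holds for $\Ii_W(D)$, hence for $\Ii_{W'}(D)$.
\end{proof}

\subsection{Base-point-freeness}

\begin{proof}[Proof of Theorem \ref{thm:bpf}(1)]
We may assume that $U$ is affine.

\medskip
\noindent\textbf{Step 1.} We show that a minimal lc center $V$, possibly $X$, is not contained in $\operatorname{Bs}|mD|$ for any $m\gg0$.

Since $\partial V=\emptyset$, the normalization of $V$ is bijective. As $V$ is seminormal, it is normal. The g-pair on $\widetilde V$ is klt. By Lemma \ref{lem:perturb} and the klt base-point-free theorem, $m\rho^*D$ has a nonzero section for $m\gg0$. Taking norms, we see that $mD|_V$ has a nonzero section for infinitely many $m$.

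For $m\geq a$ the divisor $mD-L$ is ample$/U$. Apply Theorem \ref{thm:van} to $V$ and to $\emptyset$. It shows that $R^i\pi_*\Oo_V(mD)=0$ for $i>0$, and that sections of $mD|_V$ lift to $X$. Let $V_\eta$ be the generic fiber of $V\to\pi(V)$. For $m\geq a$, $h^0(V_\eta,mD)=\chi(V_\eta,mD)$ is a polynomial in $m$, and it is not identically zero. Hence $mD|_V$ has a nonzero section for all $m\gg0$, and this section lifts.

\medskip
\noindent\textbf{Step 2.} We show that for each prime $p$, some $|p^kD|$ is free.

The base loci $\operatorname{Bs}|p^kD|$ decrease with $k$ and stabilize at a closed set $\mathcal B$. By Step 1, $\mathcal B\neq X$. Suppose that $\mathcal B=\operatorname{Bs}|p^kD|$ is nonempty. Let $G$ be the sum of $l$ general members of $|p^kD|$. By Bertini's theorem, $(X,B+G,\Mm)$ is lc outside $\mathcal B$. For $l\gg0$ it is not lc, since $G$ has order $\geq l$ along any fixed divisor over $\mathcal B$.

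Let $c\in[0,1)$ be the lc threshold of $G$. Then $(X,B+cG,\Mm)$ is lc and has an lc place along which $G$ has positive order. Its center lies in $\mathcal B$ and contains a minimal lc center $V$. The divisor
\[(a+clp^k)D-(L+cG)\sim_\Rr aD-L\]
is ample$/U$. Step 1, applied to this g-pair, gives $V\not\subset\mathcal B$, a contradiction.

\medskip
Thus $|2^jD|$ and $|3^kD|$ are free for some $j$ and $k$. Every large integer is a non-negative integral combination of $2^j$ and $3^k$, so $|mD|$ is free for all $m\gg0$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Let $\mathcal C$ be the set of rational curves$/U$ with $0<-L\cdot C\leq2\dim X$, and let $f\colon Y\to X$ be a crepant model. Suppose that $H$ is ample$/U$ and $L+H$ is not nef$/U$. Then $f^*(L+H)$ is negative on an extremal ray of $\NE(Y/U)$, and this ray is $f^*L$-negative. By Lemma \ref{lem:mmp}(1) it is spanned by a rational curve $C$ with $-f^*L\cdot C\leq2\dim X$. Then $f(C)\in\mathcal C$ and $(L+H)\cdot f(C)<0$. So Lemma \ref{lem:cone} applies. It gives (1), (2), and a Cartier supporting divisor $D$ of $F$.

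By \eqref{eq:kleiman} and Theorem \ref{thm:bpf}(1), $D$ is semi-ample$/U$. It defines the contraction $c\colon X\to T$, and $-L$ is ample$/T$. Let $D'$ be a Cartier divisor vanishing on $F$. By Theorem \ref{thm:bpf}(1) over $T$, both $mD'$ and $(m+1)D'$ are globally generated$/T$ for $m\gg0$. They are numerically trivial$/T$, so both are pullbacks of line bundles on $T$. Hence so is their difference.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bpf}(2)]
The face supported by $D$ is $L$-negative. By Lemma \ref{lem:cone}(2), $D$ is a positive combination of Cartier supporting divisors of this face. We have just shown that each of them is semi-ample$/U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:A} consists of Theorem \ref{thm:cone} and of Theorem \ref{thm:bpf}(2) with $D=L+A$. Theorem \ref{thm:B} consists of Theorems \ref{thm:folmmp}, \ref{thm:folbpf} and \ref{thm:folgmm}, proved in Part \ref{part:2}.
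\end{proof}

\end{document}
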